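# A Short Proof of the Variational Principle for Locally Compact Metrizable Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T\colon X\to X$ be a continuous map, proper or not, of a locally compact separable metrizable space. Caldas and Patrão proved the variational principle
$$\sup_\mu h_\mu(T)=h(T)=\min_d h_d(T),$$
which relates the Kolmogorov–Sinai entropies, the topological entropy defined by admissible covers, and the Bowen entropies of the compatible metrics. Their proof embeds $T$ in a compact system. We give a short proof in which the map is never extended. It does not use the compact variational principle, conditional entropy, or the entropy of powers of $T$.

As an application, we show that the closure of the space of orbits is a compact extension of $T$ with the same entropy.

## 1 Introduction

In this paper we give a direct proof of the variational principle for an arbitrary continuous map $T$ of a locally compact separable metrizable space $X$. We assume only textbook facts about Borel measures and the entropy of a finite partition. They are listed in Section 2.

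For compact spaces, topological entropy was defined through open covers by Adler, Konheim and McAndrew [1], and through metrics by Dinaburg [5] and Bowen [3]. The compact variational principle is due to Goodwyn [8], Dinaburg [5] and Goodman [7], and its standard proof is Misiurewicz's [12]. On noncompact spaces the Bowen entropy depends on the metric, and Handel and Kitchens [9] studied its infimum over all metrics. Patrão [14] proved the variational principle for proper maps, which extend to the one point compactification by fixing the point at infinity. Caldas and Patrão [4] then removed properness and obtained
$$\sup_\mu h_\mu(T)=h(T)=\min_d h_d(T)=\min_d h^d(T),$$
with both minima attained by every metric that comes from the one point compactification. This is the result we reprove (Theorem 3.1).

Without properness, $T$ may bring points from near infinity into a compact set in one step, so it need not respect weak limits of measures on the compactification. In [4] this is handled by embedding $T$ in a compact shift, running Misiurewicz's argument there with a pseudometric, and proving several lemmas that carry partitions, invariance and entropy back to $X$. We make two simplifications.

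First, we show that no extension is needed. Continuity of $T$ already gives inequalities for the limit of Misiurewicz's measures. In each family of inequalities that we use, the two sides have the same total, so all of them are equalities. One use of this observation shows that the limit is invariant. This is a known device for Feller Markov chains, associated with Foguel (see [6] and [11, Chapter 12]). A second use shows that the measures of all cells of an iterated partition converge, with at most one exception. This is the key step, because a single cell contributes only a bounded amount of entropy.

Second, we prove $h_\mu(T)\le h(T)$ directly from subadditivity. This removes the conditional entropy, the $2^n$ count and the power rules used in [4]. The underlying idea, that a cover with small overlaps makes powers unnecessary, is present in Moulin Ollagnier's treatment of amenable group actions [13].

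The other ingredients are kept from earlier proofs. The cover in Lemma 3.2, and the averaged measures, null boundary partition and block estimate in the proof of Theorem 3.1, are Misiurewicz's [12]. Proposition 2.1 is a condensed form of an argument in [4]. All of them are given in full.

Section 2 fixes the definitions and compares the topological and Bowen entropies. Section 3 proves the theorem. Section 4, on which that proof does not depend, applies it to the closure of the space of orbits.

## 2 Preliminaries

Throughout, $X$ is a nonempty locally compact separable metrizable space and $T\colon X\to X$ is continuous. Metrics are compatible with the topology, measures are Borel, and partitions are finite and Borel.

For covers $\mathcal A$ and $\mathcal B$ of $X$, we write $\mathcal A\prec\mathcal B$ when each member of $\mathcal B$ lies in a member of $\mathcal A$. The cover $\mathcal A\vee\mathcal B$ consists of the nonempty sets $A\cap B$ with $A\in\mathcal A$ and $B\in\mathcal B$. We set $\mathcal A^0=\{X\}$ and
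$$\mathcal A^n=\mathcal A\vee T^{-1}\mathcal A\vee\dots\vee T^{-(n-1)}\mathcal A .$$
The least number of members of $\mathcal A$ needed to cover $Y\subset X$ is $N_Y(\mathcal A)$, and $N(\mathcal A)=N_X(\mathcal A)$.

### 2.1 Compactification

The one point compactification $X^*=X\cup\{\infty\}$ is compact and metrizable. (If $X$ is compact, then $\infty$ is isolated.) Open subsets of $X$ are open in $X^*$, and we regard measures on $X$ as measures on $X^*$. We do not define $T$ at $\infty$, so preimages under $T$ are always subsets of $X$.

We use three standard facts (see [2, Chapter 1] and [15, Chapter 6]).

* **(M1)** If $\mu$ is a finite measure on $X$ and $A\subset X$ is Borel, then $\mu(A)=\sup\{\mu(K): K\subset A\text{ compact}\}$. In particular, every such measure is Radon.
* **(M2)** Every sequence of probabilities on $X^*$ has a subsequence converging weakly to a probability on $X^*$.
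* **(M3)** If probabilities $\mu_n$ converge weakly to $\mu$ on $X^*$, then $\liminf\mu_n(U)\ge\mu(U)$ for open $U$, $\limsup\mu_n(F)\le\mu(F)$ for closed $F$, and $\mu_n(A)\to\mu(A)$ for Borel $A$ with $\mu(\partial A)=0$.

### 2.2 Kolmogorov–Sinai Entropy

Let $\eta(t)=-t\log t$, with $\eta(0)=0$. On $[0,1]$ this function is continuous and concave, vanishes at both endpoints, and satisfies $0\le\eta\le1$. For a probability $\mu$ and a partition $\mathcal C$, put
$$H_\mu(\mathcal C)=\sum_{C\in\mathcal C}\eta(\mu(C)).$$
This is a concave function of $\mu$. Moreover [15, Chapter 4],
$$H_\mu(\mathcal C)\le\log\#\mathcal C,\qquad H_\mu(\mathcal C)\le\sum_{i=1}^l H_\mu(\mathcal D_i)\quad\text{if }\ \mathcal C\prec\mathcal D_1\vee\dots\vee\mathcal D_l, \tag{1}$$
for any partitions $\mathcal D_1,\dots,\mathcal D_l$. When $\mu$ is $T$-invariant, we define
$$h_\mu(T,\mathcal C)=\lim_{n\to\infty}\frac1nH_\mu(\mathcal C^n),\qquad h_\mu(T)=\sup_{\mathcal C}h_\mu(T,\mathcal C).$$
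The supremum $\sup_\mu h_\mu(T)$ runs over the $T$-invariant probabilities on $X$. As in [4], it is $0$ if there are none.

### 2.3 Topological Entropy

Following [4], we call an open cover $\mathcal A$ *admissible* if it has a member $X\setminus K$ with $K$ compact. Such a cover has a finite subcover, and $\log N(\mathcal A^n)$ is subadditive in $n$. We define
$$h(T,\mathcal A)=\lim_{n\to\infty}\frac1n\log N(\mathcal A^n),\qquad h(T)=\sup_{\mathcal A\text{ admissible}}h(T,\mathcal A).$$

### 2.4 Bowen Entropy

For a metric $d$ on $X$, let $d_n(x,y)=\max_{0\le j<n}d(T^jx,T^jy)$, and let $\mathcal B_{d_n}(\varepsilon)$ be the family of open $d_n$-balls of radius $\varepsilon$. For nonempty $Y\subset X$, put
$$h_d(T,Y)=\sup_{\varepsilon>0}\,\limsup_{n\to\infty}\frac1n\log N_Y(\mathcal B_{d_n}(\varepsilon)).$$
The *Bowen entropy* $h_d(T)$ is the supremum of $h_d(T,K)$ over compact $K$. The *$d$-entropy* is $h^d(T)=h_d(T,X)$. A set is *$(n,\varepsilon)$-separated* if its distinct points are at $d_n$-distance at least $\varepsilon$.

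**Proposition 2.1.** *For every metric $d$, we have $h(T)\le h_d(T)\le h^d(T)$.*

*Proof.* Only the first inequality needs proof. Let $\mathcal A$ be an open cover with $X\setminus K\in\mathcal A$, where $K$ is compact. If $K$ is empty, then $h(T,\mathcal A)=0$, so assume it is not.

Cover $K$ by finitely many balls $B(x_i,\rho_i)$ such that each $B(x_i,2\rho_i)$ lies in a member of $\mathcal A$, and let $\varepsilon=\frac12\min_i\rho_i$. A $d$-ball of radius $\varepsilon$ either misses $K$ or lies in some $B(x_i,2\rho_i)$. In both cases it lies in a member of $\mathcal A$. Hence each $d_n$-ball of radius $\varepsilon$ lies in a member of $\mathcal A^l$, for every $l\le n$. So $K$ is covered by at most $M_n=N_K(\mathcal B_{d_n}(\varepsilon))$ members of $\mathcal A^l$.

For $0\le m<n$, the points whose orbit first enters $K$ at time $m$ are therefore covered by at most $M_n$ members of $\mathcal A^n$, of the form
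$$\bigcap_{0\le j<m}T^{-j}(X\setminus K)\ \cap\ T^{-m}A,\qquad A\in\mathcal A^{n-m}.$$
The points that do not enter $K$ before time $n$ lie in a single member of $\mathcal A^n$. Thus $N(\mathcal A^n)\le 1+nM_n$, which gives $h(T,\mathcal A)\le h_d(T)$. ∎

The last estimate holds for every $n$. So the proposition, and with it Theorem 3.1, remains true if $\liminf$ replaces $\limsup$ in the definition of $h_d(T,Y)$.

## 3 Variational Principle

We state the theorem, prove the bound on measure entropies as a lemma, and then construct measures of large entropy.

**Theorem 3.1** (Caldas–Patrão). *Let $T\colon X\to X$ be a continuous map of a locally compact separable metrizable space. Then, in $[0,\infty]$,*
$$\sup_\mu h_\mu(T)=h(T)=\min_d h_d(T)=\min_d h^d(T),$$
*where $d$ runs over the compatible metrics. Both minima are attained by the restriction to $X$ of any metric of $X^*$.*

**Lemma 3.2.** *If $\mu$ is a $T$-invariant probability, then $h_\mu(T)\le h(T)$.*

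*Proof.* Fix a partition $\mathcal C=\{C_1,\dots,C_k\}$ and $\delta>0$. Given compact sets $K_i\subset C_i$, put $K=\bigcup_iK_i$ and consider the partition
$$\mathcal R=\{K,\ C_1\setminus K_1,\ \dots,\ C_k\setminus K_k\}.$$
By (M1) and the continuity of $\eta$ at $0$ and $1$, we can choose the $K_i$ so that $H_\mu(\mathcal R)<\delta$.

The sets $A_i=X\setminus\bigcup_{j\ne i}K_j\supset C_i$ form an admissible cover $\mathcal A$. Since $A_i\cap K=K_i$, we have $\mathcal C\prec\mathcal A\vee\mathcal R$, and hence $\mathcal C^n\prec\mathcal A^n\vee\mathcal R^n$.

Take a smallest subcover of $\mathcal A^n$ and remove from each member the preceding ones. This gives a partition $\mathcal D$ with $\mathcal A^n\prec\mathcal D$ and $\#\mathcal D\le N(\mathcal A^n)$. Then $\mathcal C^n\prec\mathcal D\vee\mathcal R^n$, so (1) and the invariance of $\mu$ give
$$H_\mu(\mathcal C^n)\le H_\mu(\mathcal D)+nH_\mu(\mathcal R)\le\log N(\mathcal A^n)+n\delta .$$
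Therefore $h_\mu(T,\mathcal C)\le h(T)+\delta$, for all $\mathcal C$ and $\delta$. ∎

*Proof of Theorem 3.1.* Let $r$ be a metric of $X^*$, and denote its restriction to $X$ by the same letter. By Lemma 3.2 and Proposition 2.1,
$$\sup_\mu h_\mu(T)\le h(T)\le h_d(T)\le h^d(T)$$
for every $d$. So it suffices to prove
$$h^r(T)\le\sup_\mu h_\mu(T). \tag{2}$$

Fix $\varepsilon>0$. Since $X^*$ is compact, $X$ has a finite cover $\mathcal U$ by sets of $r$-diameter less than $\varepsilon$. An $(n,\varepsilon)$-separated set has at most one point in each member of $\mathcal U^n$, so there is a finite one, $E_n\subset X$, of largest cardinality. By maximality, the $r_n$-balls of radius $\varepsilon$ centered in $E_n$ cover $X$. Thus (2) will follow once we show that
$$c=\limsup_{n\to\infty}\frac1n\log\#E_n$$
is at most $\sup_\mu h_\mu(T)$.

Let $\sigma_n$ be the uniform probability on $E_n$, and let
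$$\mu_n=\frac1n\sum_{j=0}^{n-1}\sigma_n\circ T^{-j}.$$
Since $\mu_n\circ T^{-1}-\mu_n=\frac1n(\sigma_n\circ T^{-n}-\sigma_n)$, induction on $j$ gives
$$|\mu_n(T^{-j}A)-\mu_n(A)|\le j/n\qquad\text{for every Borel }A\subset X. \tag{3}$$
By (M2), there is a subsequence along which $\frac1n\log\#E_n\to c$ and $\mu_n$ converges weakly to a probability $\mu$ on $X^*$. From now on, limits in $n$ are taken along this subsequence. We allow $\mu(\{\infty\})>0$.

**Claim 1.** *The restriction of $\mu$ to $X$ is $T$-invariant.*

Let $K\subset X$ be compact and nonempty, and let $U_\delta=\{x\in X: r(x,K)<\delta\}$. The set $T^{-1}U_\delta$ is open in $X$, hence in $X^*$. By (M3) and (3),
$$\mu(T^{-1}K)\le\liminf\mu_n(T^{-1}U_\delta)=\liminf\mu_n(U_\delta)\le\mu\bigl(\{x\in X^*:r(x,K)\le\delta\}\bigr).$$
Letting $\delta\to0$ gives $\mu(T^{-1}K)\le\mu(K)$. By (M1), applied to the measure $A\mapsto\mu(T^{-1}A)$, we get
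$$\mu(T^{-1}A)\le\mu(A)\qquad\text{for every Borel }A\subset X .$$
Add this inequality to the one for $X\setminus A$. Both sides then equal $\mu(X)$, so both inequalities are equalities. This proves Claim 1.

Next we choose a partition. Concentric balls of different radii have disjoint boundaries, so all but countably many of these boundaries are $\mu$-null. Hence $X^*$ is covered by finitely many open balls $B_0,\dots,B_k$ with radii less than $\varepsilon/2$ and $\mu$-null boundaries. Number them so that $\infty\in B_0$, and put
$$C_0=B_0\setminus\{\infty\},\qquad C_i=B_i\setminus(B_0\cup\dots\cup B_{i-1})\quad(1\le i\le k).$$
These sets form a partition $\mathcal C$ of $X$ into sets of diameter less than $\varepsilon$. The set $C_0$ is open. For $i\ge1$, the boundary of $C_i$ in $X^*$ lies in $\bigcup_l\partial B_l$, so it is $\mu$-null. In particular, every $C_i$ differs from its interior $V_i$ by a $\mu$-null set.

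**Claim 2.** *For each $q\ge1$, we have $\mu_n(C)\to\mu(C)$ for every cell $C\in\mathcal C^q$, except possibly for $\bigcap_{j=0}^{q-1}T^{-j}C_0$.*

A cell $C=\bigcap_{j=0}^{q-1}T^{-j}C_{i_j}$ contains the open set $\bigcap_{j=0}^{q-1}T^{-j}V_{i_j}$. Their difference lies in $\bigcup_jT^{-j}(C_{i_j}\setminus V_{i_j})$, which is $\mu$-null by Claim 1. So (M3) gives
$$\liminf\mu_n(C)\ge\mu(C)\qquad\text{for every }C\in\mathcal C^q. \tag{4}$$

If $C$ is not the exceptional cell, it lies in a set $D=T^{-j}C_i$ with $0\le j<q$ and $i\ge1$. By (3), (M3) and Claim 1, in this order,
$$\lim\mu_n(D)=\lim\mu_n(C_i)=\mu(C_i)=\mu(D).$$
The set $D\setminus C$ is a finite disjoint union of cells of $\mathcal C^q$. Applying (4) to them,
$$\limsup\mu_n(C)=\mu(D)-\liminf\mu_n(D\setminus C)\le\mu(D)-\mu(D\setminus C)=\mu(C).$$
Together with (4), this proves Claim 2.

**Claim 3** (Misiurewicz's estimate). *For all $n,q\ge1$,*
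$$q\log\#E_n\le q^2\log(k+1)+nH_{\mu_n}(\mathcal C^q).$$

Each cell of $\mathcal C^n$ contains at most one point of $E_n$, so $H_{\sigma_n}(\mathcal C^n)=\log\#E_n$. For $0\le s<q$, let $J_s=\{0\le j<n: j\equiv s \pmod q\}$. The interval $[0,s)$ and the intervals $[j,j+q)$ with $j\in J_s$ cover $[0,n)$. Hence $\mathcal C^n\prec\mathcal C^s\vee\bigvee_{j\in J_s}T^{-j}\mathcal C^q$, and (1) gives
$$\log\#E_n\le q\log(k+1)+\sum_{j\in J_s}H_{\sigma_n\circ T^{-j}}(\mathcal C^q).$$
Sum over $s$. Each $j\in\{0,\dots,n-1\}$ appears exactly once, so Claim 3 follows from the concavity of $H$ in the measure.

Now fix $q$, divide the inequality of Claim 3 by $n$, and let $n\to\infty$. The exceptional cell contributes at most $1$ to $H_{\mu_n}(\mathcal C^q)$, and the other terms converge by Claim 2. Therefore
$$qc\le1+\sum_{C\in\mathcal C^q}\eta(\mu(C))\qquad\text{for every }q. \tag{5}$$

Let $a=\mu(X)$. If $a=0$, then (5) says that $qc\le1$ for every $q$, so $c=0$ and we are done. If $a>0$, then $\nu=a^{-1}\mu|_X$ is a $T$-invariant probability by Claim 1. Since $\eta(at)=a\eta(t)+t\eta(a)$, inequality (5) becomes
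$$qc\le1+\eta(a)+aH_\nu(\mathcal C^q).$$
Dividing by $q$ and letting $q\to\infty$, we obtain $c\le a\,h_\nu(T,\mathcal C)\le h_\nu(T)$. This proves (2), and the theorem. ∎

## 4 Application: the closure of the space of orbits

The proof above needs no compact extension of $T$, but it shows that a natural one has the right entropy. Define
$$\iota\colon X\to\prod_{j\ge0}X^*,\qquad \iota(x)=(x,Tx,T^2x,\dots),$$
and let $Z$ be the closure of $\iota(X)$. The map $\iota$ is an embedding, and the shift restricts to a continuous map $S$ of the compact metrizable space $Z$, with $S\circ\iota=\iota\circ T$. This embedding is the one used in [4]. The entropy of the shift on such a closure is known as Friedland's entropy, and Hasselblatt, Nitecki and Propp [10] identified it with the corresponding $d$-entropy.

**Proposition 4.1.** *We have $\sup_m h_m(S)=\sup_\mu h_\mu(T)$, where $m$ runs over the $S$-invariant probabilities on $Z$. Consequently, $h(S)=h(T)$.*

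*Proof.* Let $W=\{z\in Z:z_0\ne\infty\}$. If $z\in W$ and $\iota(x_l)\to z$, then $x_l\to z_0$ in $X$, so $z=\iota(z_0)$. Thus $W=\iota(X)$, and
$$W\subset S^{-j}W=\{z\in Z:z_j\neq\infty\}\qquad\text{for every }j\ge0.$$
An $S$-invariant probability $m$ gives these two sets the same measure. Hence $m$-almost every point outside $W$ is the fixed point $p=(\infty,\infty,\dots)$.

So either $m=\delta_p$, which has zero entropy, or
$$m=a\,(\nu\circ\iota^{-1})+(1-a)\delta_p$$
with $0<a\le1$ and $\nu$ a probability on $X$. In the second case, $\nu$ is $T$-invariant because $m$ and $\delta_p$ are shift invariant. For a continuous map of a compact metric space, entropy is an affine function of the invariant probability [15, Theorem 8.1]. Hence $h_m(S)=a\,h_\nu(T)$.

Every $T$-invariant probability $\nu$ arises in this way with $a=1$, so the two suprema agree. The last assertion follows from Theorem 3.1, applied to $S$ and to $T$. ∎

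**Remark 4.2.** The equality of the suprema was proved without Theorem 3.1. For a reader willing to quote the compact variational principle, it gives a second proof of (2). The metric $\rho(z,w)=\sum_{j\ge0}2^{-j}r(z_j,w_j)$ on $Z$ satisfies $\rho(\iota x,\iota y)\ge r(x,y)$. So an open $\rho_n$-ball of radius $\varepsilon/2$ contains at most one point of $\iota(E_n)$, and therefore
$$h^r(T)\le h^\rho(S)=\sup_m h_m(S)=\sup_\mu h_\mu(T).$$
Here the first equality is the compact variational principle. This extends to all continuous maps the reduction that [14] makes for proper ones.
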